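# Spike clusters of every type for repulsive Schrödinger systems with potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two cubic Schrödinger equations in dimension three, with potentials and an arbitrary repulsive coupling. Let $\Gamma_1,\Gamma_2$ be the ground-state energies of the two uncoupled equations. For all $k,m\ge1$ we construct positive semiclassical solutions in which $k$ spikes of the first component and $m$ spikes of the second collapse to one point. This point can be any nondegenerate critical point of $k\Gamma_1+m\Gamma_2$ at which $\nabla\Gamma_1\ne0$. No symmetry is assumed. Pomponio stated the case $k=m=1$ for local extrema, without the condition $\nabla\Gamma_1\neq0$. We show that this condition cannot be omitted.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth domain, possibly unbounded, and let $\beta=-b<0$. We consider

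$$-\varepsilon^2\Delta u_s+\lambda_s(x)u_s=\mu_s(x)u_s^3+\beta u_su_{3-s}^2,\qquad 0<u_s\in H^1_0(\Omega),\qquad s=1,2. \tag{1}$$

As in [P], the potentials $\lambda_s,\mu_s\in C^1(\Omega)$ are bounded, have bounded gradients, and are bounded below by a positive constant. They are called $J_1,J_2,K_1,K_2$ there.

Let $W$ be the positive radial $H^1$ solution of $-\Delta W+W=W^3$ in $\mathbb R^3$. With the coefficients evaluated at $Q\in\Omega$, put

$$\kappa_s=\lambda_s^{1/2},\qquad W_{s,Q}(x)=\kappa_s\mu_s^{-1/2}W(\kappa_sx),\qquad \Gamma_s(Q)=\frac{\lambda_s^{1/2}}{4\mu_s}\int W^4 .$$

**Definition.** Let $k,m\ge1$, $\mathcal I_1=\{0,-1,\dots,1-k\}$ and $\mathcal I_2=\{1,\dots,m\}$. A family or sequence of solutions of (1), with $\varepsilon\to0$, is a *$(k,m)$-cluster at $Q_0\in\Omega$* if there are points $z_i$ such that $\varepsilon z_i\to Q_0$, $|z_i-z_j|\to\infty$ for $i\ne j$, and

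$$\Big\|u_s(\varepsilon\,\cdot)-\sum_{i\in\mathcal I_s}W_{s,Q_0}(\cdot-z_i)\Big\|_{H^1(\Omega/\varepsilon)}\to0,\qquad s=1,2.$$

### Previous results

The main theorem of Pomponio [P], read with its Remark 1.2 and its proof, asserts that there is a $(1,1)$-cluster at every isolated strict local minimum or maximum of $\Gamma_1+\Gamma_2$.

Later semiclassical constructions of separated spikes place each spike at a critical point of the potential of its own component.

- Lin and Wei [LW] treat least energy solutions, whose spikes go to the minima.
- Peng and Pi [PP] place $k$ spikes of one component near a maximum of its potential, and $m$ spikes of the other near a different point, a maximum of the other potential. The scalar prototype is [KW].
- He and Wang [HW] construct sign-changing clusters at a common extremum of radial potentials, following the symmetric method of [PW].
- Guo, Li and Song [GLS] construct normalized solutions with spikes at distinct nondegenerate critical points of the respective potentials.

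Synchronized solutions, where the two components form one coupled profile, are of a different kind; see [MPS, IT, HLLW]. Balanced networks of spikes for autonomous competitive systems are built in [EFPV], under hypotheses that exclude the cubic coupling. I know of no construction of $(k,m)$-clusters with $k+m>2$ at a point where $\nabla\Gamma_1\neq0$.

### New results

**Theorem 1.** *Let $\beta<0$, $k,m\ge1$, $\Gamma=k\Gamma_1+m\Gamma_2$ and $Q_0\in\Omega$.*

*(a) If there is a $(k,m)$-cluster at $Q_0$, then $\nabla\Gamma(Q_0)=0$.*

*(b) Conversely, suppose that $\nabla\Gamma(Q_0)=0$, that $\nabla\Gamma_1(Q_0)\ne0$, and that one of the following holds.*

- **(H1)** *The potentials are $C^2$ near $Q_0$, and $D^2\Gamma(Q_0)$ is invertible.*
- **(H2)** *$Q_0$ is an isolated zero of $\nabla\Gamma$ of nonzero local degree. In addition, $k=m=1$, or $\lambda_1(Q_0)/\lambda_2(Q_0)\notin\{\frac34,1,\frac43\}$, or $\lambda_1/\lambda_2$ is constant near $Q_0$.*

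*Then there is a $(k,m)$-cluster at $Q_0$, defined for all small $\varepsilon$. The distances between the centres $\varepsilon z_i$ are comparable to $\varepsilon\log(1/\varepsilon)$. The least distance between centres of different components is*

$$(1+o(1))\,\frac{\varepsilon\log(1/\varepsilon)}{2\min_s\kappa_s(Q_0)}.$$

An isolated critical point that is a local extremum has degree $\pm1$ [A]. So, when $\nabla\Gamma_1(Q_0)\ne0$, the case $k=m=1$ covers such points under the regularity assumptions of [P]. It also covers saddle points of nonzero degree.

**Theorem 2.** *Let $\Omega=\mathbb R^3$, $\lambda_1=\mu_2=1$ and $\lambda_2=4$. For every admissible $\mu_1$ and every $\beta<0$, there is no $(1,1)$-cluster at any point.*

For $\mu_1=2\pm e^{-|x|^2}$, the function $\Gamma_1+\Gamma_2$ has a nondegenerate minimum or maximum at $0$. Hence the condition $\nabla\Gamma_1(Q_0)\neq0$ cannot be dropped, and the assertion of [P] fails without it. The gap is in Lemma 3.1 of [P], which claims uniform invertibility off a three-dimensional space. Two separated spikes translate independently, so the approximate kernel has dimension six. We use no result of [P].

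**Corollary 3.** *Let the potentials be $C^2$. Let $Q_*$ be a nondegenerate critical point of $\Gamma_1+\tau_*\Gamma_2$, with $\tau_*>0$ and $\nabla\Gamma_1(Q_*)\ne0$. Let $Q(\tau)$ be the regular arc of critical points of $\Gamma_1+\tau\Gamma_2$ through $Q_*$. For $\tau$ near $\tau_*$, there is a cluster at $Q(\tau)$ if and only if $\tau$ is rational. In particular, the number of solutions of (1) tends to infinity as $\varepsilon\to0$.*

This is Theorem 1 with $\tau=m/k$. It applies even when neither $\Gamma_s$ has a critical point, for example when $\Gamma_{1,2}=5+|x|^2\pm3x_1$ on the unit ball.

### Method

Spikes of the same component attract, and spikes of different components repel. The potentials pull the two components in opposite directions. At scale $\varepsilon\log(1/\varepsilon)$ this gives a framework of cables and struts under a constant load. We find a topologically stable equilibrium of this framework for every $k$, $m$ and every ratio of decay rates.

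The use of balanced networks of spikes follows [AMPW], and the language of cables and struts comes from tensegrity theory. A tail correction like $\phi_\omega$ below appears in one dimension in [MN]. Part (a) is the usual Pohozaev argument [W].

## 2. The interaction of two spikes

We use these standard facts (see [K, AM]): $re^rW(r)$ has a positive limit, $W'/W\to-1$, $|D^jW|\le C_jW$, and the kernel of $-\Delta+1-3W^2$ is spanned by the $\partial_lW$.

Write $W_s=W_{s,Q}$. Uniformly for unit vectors $\omega$ and $Q$ near $Q_0$,

$$\frac{W_s(x+d\omega)}{W_s(d)}\le C(1+|x|)e^{\kappa_s|x|},\qquad \frac{W_s(x+d\omega)}{W_s(d)}-e^{-\kappa_s\omega\cdot x}\to0\ \text{ in }C^1_{\rm loc}\text{ as }d\to\infty. \tag{2}$$

Exchanging the components if necessary, assume $\kappa:=\kappa_1(Q_0)\le\kappa_2(Q_0)$. Put $\ell=2\kappa/\kappa_2(Q_0)\in(0,2]$.

**Case A: $\ell<2$.** Let $q=bW_{2,Q_0}^2$ and $E_\omega=e^{-\kappa\omega\cdot x}$. Let $\phi_\omega\in H^2(\mathbb R^3)$ solve

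$$(-\Delta+\kappa^2+q)\phi_\omega=-qE_\omega ,$$

and put $\psi_\omega=E_\omega+\phi_\omega$. Test $(-\Delta+\kappa^2)\phi_\omega=-q\psi_\omega$ with $\phi_\omega$ and with $\nabla\phi_\omega$. This gives

$$\gamma_0:=\kappa\int q\psi_\omega E_\omega=\kappa\int\big(q\psi_\omega^2+|\nabla\phi_\omega|^2+\kappa^2\phi_\omega^2\big)>0,$$

$$\int q\psi_\omega\nabla\psi_\omega=\int q\psi_\omega\nabla E_\omega=-\gamma_0\,\omega. \tag{3}$$

**Case B: $\ell=2$.** Here no correction is needed.

**Lemma 4.** *In Case B let $U=W_1$ and $V=W_2(\cdot-d\omega)$. As $d\to\infty$ and $Q\to Q_0$, the functions*

$$U^2V,\qquad UV^2,\qquad V\nabla U+\kappa\omega UV,\qquad U\nabla V-\kappa\omega UV$$

*are $o(\|UV\|_2)$ in $L^2$.*

*Proof.* Let $\mathbb P$ be the probability measure with density proportional to $U^2V^2$. For $R<R'$, (2) gives

$$\limsup\mathbb P(B_R)\le\int_{B_R}W_{1,Q_0}^2e^{2\kappa x_1}\Big/\int_{B_{R'}}W_{1,Q_0}^2e^{2\kappa x_1}.$$

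The denominator diverges logarithmically as $R'\to\infty$. Thus $\mathbb P(B_R)\to0$, and likewise $\mathbb P(B_R(d\omega))\to0$. This proves the first two claims.

The fields $a=\nabla U/U$ and $a'=\nabla V/V$ are bounded. Put $n=x/|x|$ and $n'=(d\omega-x)/|d\omega-x|$. Then $a+\kappa n\to0$ and $a'-\kappa n'\to0$ in probability. The identity $\int|\nabla(UV)|^2=-\int UV\Delta(UV)$ reads

$$\mathbb E\big[|a+a'|^2+\lambda_1+\lambda_2+2a\cdot a'\big]=\mathbb E[\mu_1U^2+\mu_2V^2]=o(1).$$

Hence $\mathbb E|a+a'|^2\to0$, so $n-n'\to0$ in probability. Since $\omega$ is a positive combination of $n$ and $n'$, both approach $\omega$. ∎

Call a pair $\{i,j\}$ *like* if it lies in one set $\mathcal I_s$, and *unlike* otherwise. Let $\gamma_s=\kappa_s\mu_s\int W_s^3e^{\kappa_sx_1}$, evaluated at $Q_0$. Each pair has a force law $f_{ij}$, a sign $\sigma_{ij}$ and a natural length $\ell_{ij}$:

| pair | $f_{ij}(Q,d)$ | $\sigma_{ij}$ | $\ell_{ij}$ |
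|---|---|---|---|
| in $\mathcal I_1$ | $\gamma_1W_1(d)$ | $+1$ | $2$ |
| in $\mathcal I_2$ | $\gamma_2W_2(d)$ | $+1$ | $\ell$ |
| unlike, Case A | $\gamma_0W_1(d)^2$ | $-1$ | $1$ |
| unlike, Case B | $\kappa b\int W_1(x)^2W_2(x-d\omega)^2dx$ | $-1$ | $1$ |

By (2), Lemma 4 and $|\partial_QW_s|\le C(1+|x|)W_s$, as $d\to\infty$ and $Q\to Q_0$,

$$-\partial_d\log f_{ij}\to2\kappa/\ell_{ij},\qquad |\partial_Q\log f_{ij}|\le Cd. \tag{4}$$

For unlike pairs and large $d$ we also have

$$f_{ij}(Q,d)\le Cd^{-2}(\log d)\,e^{-2\underline\kappa d},\qquad \underline\kappa=\min_s\kappa_s(Q). \tag{5}$$

This is clear in Case A. In Case B use the variables $r=|x|$ and $r'=|x-d\omega|$, with volume element $2\pi d^{-1}rr'\,dr\,dr'$. The integral is at most

$$\frac Cd\int_d^\infty e^{-2\underline\kappa\rho}\int_0^\rho\frac{dr}{(1+r)(1+\rho-r)}\,d\rho,$$

which gives (5).

## 3. The reduced problem

On $H^1_0(\Omega/\varepsilon)^2$ consider

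$$I(u)=\sum_s\int\Big(\tfrac12|\nabla u_s|^2+\tfrac12\lambda_s(\varepsilon x)u_s^2-\tfrac14\mu_s(\varepsilon x)(u_s)_+^4\Big)+\frac b2\int u_1^2u_2^2 .$$

A critical point with two nonzero components is positive, by testing with the negative parts and applying the strong maximum principle. After rescaling it solves (1).

Fix a small $\delta_0>0$. Let $\chi(x)=\chi_0(\varepsilon x)$, where the smooth cutoff $\chi_0$ equals $1$ on $B_{2\delta_0}(Q_0)$ and is supported in $B_{3\delta_0}(Q_0)\Subset\Omega$. For $u\in H^2_{\rm loc}$, integration by parts gives

$$\begin{aligned}-I'(u)[\chi\nabla u]={}&\varepsilon\sum_s\int\chi\Big(\tfrac12\nabla\lambda_s(\varepsilon x)u_s^2-\tfrac14\nabla\mu_s(\varepsilon x)(u_s)_+^4\Big)\\&+O\Big(\varepsilon\int_{\operatorname{supp}\nabla\chi}\big(|\nabla u|^2+|u|^2+|u|^4\big)\Big).\end{aligned} \tag{6}$$

Since $\Gamma_s(Q)$ is the energy of $W_s$,

$$\nabla\Gamma_s=\tfrac12\nabla\lambda_s\int W_s^2-\tfrac14\nabla\mu_s\int W_s^4. \tag{7}$$

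**Proof of Theorem 1(a).** For a cluster the left side of (6) is zero. Divide by $\varepsilon$, let $\varepsilon\to0$, and use (7). ∎

Put $L=\log(1/\varepsilon)$. For a configuration $z=(z_i)$ put

$$Q=\varepsilon z_0,\qquad d_{ij}=|z_i-z_j|,\qquad\omega_{ij}=(z_i-z_j)/d_{ij},\qquad f_{ij}=f_{ij}(Q,d_{ij}).$$

For a fixed $M$, call $z$ *admissible* if $|Q-Q_0|<\delta_0$ and all pairs satisfy $L/M<d_{ij}<ML$ and $f_{ij}<M\varepsilon$. From now on $O(\cdot)$ is uniform over admissible $z$, and $o(\cdot)$ refers to the joint limit $\varepsilon\to0$, $Q\to Q_0$. Let $\varpi$ be a modulus of continuity for the gradients of the potentials on $B_{3\delta_0}(Q_0)$.

**Proposition 5.** *For small $\varepsilon$ there is a $C^1$ function $F$ of admissible $z$ with the following properties.*

*(i) A critical point $z$ of $F$ gives a solution of (1) with $u_s(\varepsilon\,\cdot)=\sum_{i\in\mathcal I_s}W_s(\cdot-z_i)+O(\varepsilon^{1/2})$ in $H^1$.*

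*(ii) $\nabla F=O(\varepsilon)$, and*

$$\varepsilon^{-1}\sum_i\nabla_{z_i}F=\nabla\Gamma(Q)+O\big(\varepsilon^{1/2}+\varpi(\varepsilon^{1/2})\big).$$

*(iii) Suppose that $f_{ij}=o(\varepsilon)$ for all unlike pairs, except the pairs $\{0,j\}$ in Case A, and except one such pair in Case B. Then, for $i\in\mathcal I_s$,*

$$\nabla_{z_i}F=\varepsilon\nabla\Gamma_s(Q_0)+\sum_{j\ne i}\sigma_{ij}f_{ij}\,\omega_{ij}+o(\varepsilon).$$

*Proof.* For $i\in\mathcal I_s$ let $U_i=W_s(\cdot-z_i)$, and let $Z_{il}$ be $\chi\partial_lU_i$ placed in component $s$. Put $S_s=\sum_{\mathcal I_s}U_i$ and $\mathbf U=\chi(S_1,S_2)$. We omit the errors of size $O(e^{-c/\varepsilon})$ caused by cutting off the $U_i$.

For a like pair, $e^{-\kappa_sd_{ij}}\le C\varepsilon L$ and $U_iU_j\le Ce^{-3\kappa_sd_{ij}/4}e^{-\kappa_s|x-z_i|/4}$. For an unlike pair use (2) in Case A and the definition of $f_{ij}$ in Case B. We obtain

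$$\|U_iU_j\|_p\le C(\varepsilon L)^{3/4}\ \ (\text{like},\ 1\le p\le\infty),\qquad\|U_iU_j\|_2^2\le Cf_{ij}\ \ (\text{unlike}). \tag{8}$$

Freezing the potentials at $Q$ costs $O(\varepsilon L)$. Hence $\|I'(\mathbf U)\|=O(\varepsilon^{1/2})$.

*Step 1: reduction.* Let $\Pi$ be the orthogonal projection onto $\{Z_{il}\}^\perp$. We claim that $\Pi I''(\mathbf U)$ is uniformly invertible on this space.

Otherwise there are unit vectors $h\perp Z_{il}$ with $\Pi I''(\mathbf U)h\to0$, along a sequence on which $\varepsilon\to0$ and $Q$ converges. Since $I''(\mathbf U)Z_{il}\to0$, also $I''(\mathbf U)h\to0$. For $i\in\mathcal I_s$, a weak limit $\bar h$ of $h(\cdot+z_i)$ satisfies

$$(-\Delta+\lambda_s-3\mu_sW_s^2)\bar h_s=0,\qquad(-\Delta+\lambda_{3-s}+bW_s^2)\bar h_{3-s}=0.$$

Orthogonality gives $\bar h_s=0$, and $b>0$ gives $\bar h_{3-s}=0$. So all terms of $I''(\mathbf U)[h,h]$ that contain $\mathbf U$ tend to zero. The remaining part is coercive, a contradiction.

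The contraction principle and the implicit function theorem now give $w\perp Z_{il}$, of class $C^1$ in $z$, such that $u=\mathbf U+w$ satisfies

$$I'(u)=\sum c_{il}\langle Z_{il},\cdot\rangle,\qquad\|w\|\le C\|I'(\mathbf U)\|=O(\varepsilon^{1/2}).$$

Put $F(z)=I(u)$ and $P_i=-(I'(u)[Z_{il}])_{l=1}^3$. Then $|P|\asymp|c|$. We have $\partial_{z_{il}}\mathbf U=-Z_{il}+O(\varepsilon)$, and $\langle\partial w,Z_{il}\rangle=-\langle w,\partial Z_{il}\rangle$ for every derivative $\partial$ in $z$. Therefore

$$\nabla_{z_i}F=P_i+O(\varepsilon^{1/2}|P|). \tag{9}$$

So $\nabla F=0$ implies $c=0$, which proves (i).

*Step 2: splitting the force.* Let $i\in\mathcal I_s$. Use the equation for $\nabla U_i$ and $\int U_i^3\nabla U_i=0$ to write $P_i=P_i^{\rm e}+P_i^{\rm l}+P_i^{\rm u}$, where

$$\begin{aligned}
P_i^{\rm e}&=-\int\big[(\lambda_s(\varepsilon x)-\lambda_s(Q))u_s-(\mu_s(\varepsilon x)-\mu_s(Q))(u_s)_+^3\big]\nabla U_i,\\
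P_i^{\rm l}&=\mu_s(Q)\int\big[(u_s)_+^3-U_i^3-3U_i^2(u_s-U_i)\big]\nabla U_i,\\
P_i^{\rm u}&=-b\int(u_1u_2)\,(u_{3-s}\nabla U_i).
\end{aligned}$$

In $P_i^{\rm e}$ the differences of the potentials are $O(\varepsilon(L+|x-z_i|))$. By (8), replacing $u_s$ by $U_i$ costs $O(\varepsilon^{5/4})$. Integration by parts and (7) then give $P_i^{\rm e}=O(\varepsilon)$ and

$$P_i^{\rm e}=\varepsilon\nabla\Gamma_s(Q_0)+o(\varepsilon).$$

With $R=S_s-U_i$, the bracket in $P_i^{\rm l}$ equals

$$3U_iR^2+R^3+3(S_s^2-U_i^2)w_s+O(S_sw_s^2+|w_s|^3).$$

By (8),

$$P_i^{\rm l}=\sum_{j\in\mathcal I_s\setminus\{i\}}\mu_s(Q)\int U_j^3\nabla U_i+O(\|U_iw_s\|_2^2)+O(\varepsilon^{5/4}L). \tag{10}$$

By (2), the $j$-th term is $O(\varepsilon)$ and equals $f_{ij}\omega_{ij}+o(\varepsilon)$.

Both factors in $P_i^{\rm u}$ are $O(\varepsilon^{1/2})$ in $L^2$. Thus $P$, $c$ and $\nabla F$ are $O(\varepsilon)$.

Moreover $I'(u)[\chi\nabla w]=O(|c|\,\|w\|)=O(\varepsilon^{3/2})$, as one sees by moving the derivatives in the scalar product onto $Z_{il}$. Hence $\sum_iP_i=-I'(u)[\chi\nabla u]+O(\varepsilon^{3/2})$. Now (6), (7) and (9) give (ii).

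*Step 3: the unlike forces.* Assume the hypothesis of (iii). Write $\simeq$ for equality up to $o(\varepsilon^{1/2})$ in $L^2$.

In Case B, Lemma 4 gives $\|I'(\mathbf U)\|=o(\varepsilon^{1/2})$, so $\|w\|=o(\varepsilon^{1/2})$. If $\{0,j\}$ is the exceptional pair, then

$$u_1u_2\simeq U_0U_j,\qquad u_2\nabla U_0\simeq\kappa\omega_{0j}U_0U_j,\qquad u_1\nabla U_j\simeq\kappa\omega_{j0}U_0U_j.$$

For the other spikes $u_{3-s}\nabla U_i\simeq0$. This proves (iii) in Case B.

In Case A, for $j\in\mathcal I_2$ put $A_j=W_1(d_{0j})=O(\varepsilon^{1/2})$. Let $q_j,E_j,\phi_j,\psi_j$ be the functions $q,E_\omega,\phi_\omega,\psi_\omega$ with $\omega=\omega_{j0}$, translated to $z_j$. By (2) and dominated convergence,

$$U_jU_0\simeq A_jU_jE_j,\qquad U_j\nabla U_0\simeq A_jU_j\nabla E_j.$$

Also $U_jU_i\simeq0$ for $i<0$, by (8).

Put $w^*=(\chi\sum_jA_j\phi_j,\,0)$. The family $\{\phi_\omega\}$ is compact in $H^2$, so the products of $\phi_j$ or $U_jE_j$ with $U_i$, $i\ne j$, tend to zero in $L^2$. The two components of $I'(\mathbf U)+I''(\mathbf U)w^*$ are therefore

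$$\simeq\sum_jA_j\big[q_jE_j+(-\Delta+\kappa^2+q_j)\phi_j\big]=0\qquad\text{and}\qquad\simeq bS_1^2S_2+2bS_1S_2w_1^*\simeq0 .$$

In addition $\langle w^*,Z_{il}\rangle=o(\varepsilon^{1/2})$. Since $\Pi(I'(\mathbf U)+I''(\mathbf U)w)=O(\varepsilon)$, uniform invertibility gives $\|w-w^*\|=o(\varepsilon^{1/2})$.

It follows that $U_iw_s\simeq0$ in (10). It also follows that

$$u_1u_2\simeq\sum_jA_j\psi_jU_j,\qquad u_1\nabla U_j\simeq A_j\psi_j\nabla U_j,\qquad u_2\nabla U_0\simeq\sum_jA_jU_j\nabla E_j,$$

and $u_2\nabla U_i\simeq0$ for $i<0$. By (3), up to $o(\varepsilon)$,

$$P_j^{\rm u}=-\tfrac12A_j^2\int\psi_j^2\nabla q_j=-f_{0j}\omega_{j0},\qquad P_0^{\rm u}=-\sum_jA_j^2\int q_j\psi_j\nabla E_j=-\sum_jf_{0j}\omega_{0j}.$$

This proves (iii). ∎

## 4. From frameworks to solutions

Assume the hypotheses of Theorem 1(b). Choose coordinates so that $\nabla\Gamma_2(Q_0)=ge$, where $g>0$ and $e=(0,0,1)$. Then $\nabla\Gamma_1(Q_0)=-\frac mk ge$.

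A *shape* is a family $\zeta=(\zeta_i)$ of points of $\mathbb R^3$ with $\zeta_0=0$. We call the points $\zeta_j$, $j>0$, *beads*. Put

$$r_{ij}=|\zeta_i-\zeta_j|,\qquad H(\zeta)=\sum_{j>0}e\cdot\zeta_j-\frac mk\sum_{i<0}e\cdot\zeta_i.$$

Choose a set $\mathcal E$ of pairs, called *edges*. Like edges are *cables* and unlike edges are *struts*. Every strut must have the form $\{0,j\}$, and in Case B we allow only one strut. An *equilibrium* is a shape together with forces $T_a$, $a\in\mathcal E$, such that

$$\nabla H+\sum_{a\in\mathcal E}\sigma_aT_a\nabla r_a=0,\qquad T_a\ge0,\qquad r_a\ge\ell_a,\qquad T_a(r_a-\ell_a)=0. \tag{11}$$

Let $R_\vartheta$ be the rotation about $e$ through the angle $\vartheta$. A *chart* is a smooth family of shapes $\zeta(r,\xi)$ with edge lengths $r=(r_a)_{a\in\mathcal E}$, such that $(r,\xi,\vartheta)\mapsto R_\vartheta\zeta(r,\xi)$ is a submersion. Here $(r,\xi)$ ranges over an open subset of a Euclidean space.

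We encode the last three conditions of (11) by Minty's parametrization $r_a=\ell_a+t_a^+$, $T_a=t_a^-$, where $t^\pm=\max(\pm t,0)$. Regard $H$ as a function of $(r,\xi)$, and define

$$X(t,\xi)=\Big(\big(\partial_{r_a}H+\sigma_at_a^-\big)_{a\in\mathcal E},\ \nabla_\xi H\Big)\Big|_{r_a=\ell_a+t_a^+}.$$

This field is locally Lipschitz. By rotation invariance, its zeros are exactly the equilibria in the chart. At a zero, $t_a=r_a-\ell_a+\sigma_a\partial_{r_a}H$ is a continuous function of the shape.

**Definition.** A compact set $\mathcal Z$ of zeros of $X$ is *good* if the following hold.

1. $\mathcal Z$ is isolated from the other zeros and has nonzero local degree.
2. $H$ is constant on $\mathcal Z$.
3. At each point of $\mathcal Z$, each non-edge $\{i,j\}$ either has $r_{ij}>\ell_{ij}$, or is an unlike pair with $r_{ij}=1$ of one of the two types below.

- **(T1)** A third point is joined to $\zeta_i$ and $\zeta_j$ by edges with positive forces. One of these edges is a strut, and the other is a cable of natural length $2$.
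- **(T2)** We have $\ell=\sqrt3$ and $i=0$. The bead $\zeta_j$ and two beads $\zeta_p,\zeta_{p'}$ form an equilateral triangle of cables. The pairs $\{0,p\}$, $\{0,p'\}$, $\{p,p'\}$ are edges with positive forces.

**Proposition 6.** *If a good set exists, then the conclusion of Theorem 1(b) holds.*

*Proof.* Let $K$ be a small compact neighbourhood of $\mathcal Z$. Let $Q$ range over a closed ball $B$ centred at $Q_0$. Its radius is $1/L$ under (H1), and a small constant $\delta$ under (H2).

If (T2) occurs, or if (T1) occurs in Case B, then $(k,m)\ne(1,1)$ and $\lambda_1(Q_0)/\lambda_2(Q_0)\in\{\frac34,1\}$. In those cases the hypotheses give

$$\kappa_1(Q)/\kappa_2(Q)=\ell/2+O(1/L)\qquad\text{on }B. \tag{12}$$

*Step 1: coordinates.* Put $\Lambda=L/(2\kappa)$. By (4), locally uniformly in $r>0$,

$$f_{ij}(Q,\Lambda r)=\varepsilon^{r/\ell_{ij}+o(1)}. \tag{13}$$

For $(t,\xi)\in K$, define $r_a=r_a(Q,t_a)>\ell_a/2$ by

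$$t_a=r_a-\ell_a-\frac{f_a(Q,\Lambda r_a)}{g\varepsilon}.$$

By (4) and (13), $r_a$ is well defined and $C^1$, with $\partial_{t_a}r_a>0$ and $\partial_Qr_a=O(1)$. By (13), the last term tends to infinity if $r_a\le\ell_a-\eta$, and to zero if $r_a\ge\ell_a+\eta$, for fixed $\eta>0$. Hence, uniformly on $K$,

$$r_a=\ell_a+t_a^++o(1),\qquad f_a=g\varepsilon\,(t_a^-+o(1)). \tag{14}$$

Put $z_i=Q/\varepsilon+\Lambda R_\vartheta\zeta_i(r,\xi)$. The map $(Q,t,\xi,\vartheta)\mapsto z$ is a submersion.

*Step 2: every non-edge has $f_{ij}=o(\varepsilon)$.* By compactness it suffices to work near one point of $\mathcal Z$. If $r_{ij}>\ell_{ij}$ there, use (13). For the two remaining types, note that an edge with positive force at that point has $f_a\asymp\varepsilon$ nearby.

For (T1), let $d_{\rm st}$ and $d_{\rm ca}$ be the lengths of the strut and the cable in the configuration $z$. Then $d_{ij}+d_{\rm st}\ge d_{\rm ca}$. Also $e^{-\underline\kappa d_{\rm ca}}\le C\varepsilon L$, where (12) is used in Case B. By (5),

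$$f_{ij}f_{\rm st}\le CL^{-4}(\log L)^2(\varepsilon L)^2.$$

Since $f_{\rm st}\asymp\varepsilon$, we get $f_{ij}=o(\varepsilon)$.

For (T2), measure lengths in the unit $1/\kappa_1(Q)$. The two struts have length $L/2-\log L+O(1)$. By (12), the cable $\{p,p'\}$ has length $\frac{\sqrt3}2(L-\log L)+O(1)$. The other two cables are at least this long, up to $O(1)$.

The distance from $z_0$ to the line $z_pz_{p'}$ is then $L/4-\frac54\log L+O(1)$. The height of a nearly equilateral triangle increases with its two lateral sides, so the distance from $z_j$ to this line is at least $\frac34(L-\log L)-O(1)$. Thus $d_{0j}\ge L/2+\frac12\log L-O(1)$, and $f_{0j}=O(\varepsilon L^{-3})$.

*Step 3: the limit field.* For small $\delta$ and $\varepsilon$ the configurations are admissible, and Proposition 5(iii) applies. Let $\widetilde F$ be $F$ expressed on $B\times K\times S^1$. By (14),

$$\frac1{g\varepsilon\Lambda}\Big(\Big(\frac{\partial_{t_a}\widetilde F}{\partial_{t_a}r_a}\Big)_a,\ \nabla_\xi\widetilde F\Big)=X(t,\xi)+o(1). \tag{15}$$

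By Proposition 5(ii), uniformly on $B\times K\times S^1$,

$$\nabla_Q\widetilde F=\nabla\Gamma(Q)+O\big(\varepsilon^{1/2}+\varpi(\varepsilon^{1/2})\big). \tag{16}$$

Under (H2), put $V=\nabla\Gamma$. Under (H1), identify $B$ with the unit ball through $\hat Q=L(Q-Q_0)$ and multiply (16) by $L$. The right side then converges uniformly to $V(\hat Q)=D^2\Gamma(Q_0)\hat Q$.

Let $Y$ be the vector field whose components are the left sides of (16), rescaled in this way under (H1), and of (15), together with $\partial_\vartheta\widetilde F$. It is continuous, and $d\widetilde F(Y)>0$ wherever $d\widetilde F\ne0$.

*Step 4: isolation.* Say that a compact set *isolates* a field $G$ if no solution of $\dot y=-G(y)$ that stays in the set for all real times meets its boundary.

The ball $B$ isolates $V$. Indeed $V$ is a gradient whose only zero in $B$ is the centre. A solution staying in $B$ accumulates at the centre in both time directions. So the potential is constant along it, and the solution is constant.

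The set $K$ isolates $X$. Along a solution we have, almost everywhere,

$$\dot H=-\Big|\frac{d}{d\tau}(t^+,\xi)\Big|^2 .$$

Suppose that $H$ is constant along a bounded entire solution. Then $(t^+,\xi)$ is constant, and each nonpositive $t_a$ solves $\dot t_a=\sigma_at_a+\text{const}$. Being bounded, it is constant too. Consequently the limit sets of any entire solution in $K$ lie in $\mathcal Z$. As $H$ is constant on $\mathcal Z$, it is constant along that solution, which is therefore a point of $\mathcal Z$.

By the Arzelà–Ascoli theorem there is $\eta_2>0$ such that no entire curve in $K$ with $|\dot y+X(y)|\le\eta_2$ meets $\partial K$. Under (H2), now fix $\delta$ so that the error in (15) is below $\eta_2/2$ for small $\varepsilon$. Then choose $\eta_1$ in the same way for $B$ and $V$. For small $\varepsilon$, the first component of $Y$ is within $\eta_1/2$ of $V$.

*Step 5: the Conley index.* We use the following properties of the homology Conley index of smooth flows, with coefficients in a field [C, Mc].

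- It is constant along a path of vector fields with a common isolating set.
- It obeys the Künneth formula for products.
- It vanishes if the isolating set contains no entire orbit.
- In Euclidean space, its Euler characteristic equals the degree of the field, up to sign.

Consider the smooth fields near $B\times K\times S^1$ whose first two components are within $\eta_1$ and $\eta_2$ of $V$ and $X$. They form a convex set. By Step 4, $B\times K\times S^1$ isolates all of them, so they have the same index.

This set contains a product $(V',X',0)$ of smooth approximations. The degree of $(V',X')$ is nonzero, so its index is nonzero. Tensoring with $H_*(S^1)$ shows that the common index is nonzero.

If $\widetilde F$ had no critical point, a close smooth approximation $Y'$ of $Y$ would satisfy $d\widetilde F(Y')\ge c>0$. It would have no entire orbit in $B\times K\times S^1$, a contradiction.

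So $\widetilde F$ has a critical point, and Proposition 5(i) gives a solution. By (16), $Q\to Q_0$ as $\varepsilon\to0$. By (15), $(t,\xi)$ approaches $\mathcal Z$. Hence the solutions form a cluster with $d_{ij}\asymp L$.

Finally, summing (11) over the beads shows that some strut carries a positive force. The least unlike distance at each point of $\mathcal Z$ is therefore $1$. This gives the distance $(1+o(1))\varepsilon\Lambda$ stated in the theorem. ∎

## 5. Good sets always exist

**Proposition 7.** *For all $k,m\ge1$ and $\ell\in(0,2]$ there are an edge set, a chart and a good set.*

Together with Proposition 6, this proves Theorem 1(b). One may picture the beads as unit weights, tied by strings of length $\ell$ and supported by the unit sphere.

### 5.1. Tools and the list of cases

*Nondegenerate equilibria.* Suppose that at an equilibrium all forces are positive and the $\nabla r_a$ are independent. Suppose also that the kernel of the Hessian of $H$ on $\{r_a=\ell_a\ \forall a\}$ consists only of infinitesimal rotations about $e$. Take a hyperplane transverse to the rotation orbit, or the whole space if the orbit is a point. Complete the $r_a$ to local coordinates on it. In this chart $DX$ is block triangular and invertible, so the zero is isolated and has degree $\pm1$.

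In our examples the $\nabla r_a$ are independent because the points can be removed one at a time, each having independent edge directions when it is removed.

*Parity.* If a map commutes with a linear involution, its degree on an invariant set is congruent modulo $2$ to the degree of its restriction to the fixed subspace. This is a standard form of Borsuk's theorem: after an equivariant perturbation the zeros are nondegenerate, and those outside the fixed subspace come in pairs.

*Strands.* We always put $\zeta_{-i}=2ie$ for $0\le i<k$ and join consecutive points by cables. Use the lengths $r_i$ and directions $\nu_i$ of these cables as coordinates. Their contribution to $H$ is

$$-\frac mk\sum_{i=1}^{k-1}(k-i)\,r_i\,e\cdot\nu_i .$$

It splits off as a factor of $X$, with a nondegenerate zero and positive forces.

All our beads will satisfy $e\cdot\zeta_j\le1$. Equality will hold only if $\zeta_j=e$, and then the strut $\{0,j\}$ has positive force by (11). So every non-edge containing a negative index satisfies condition 3, possibly through (T1). From now on we consider only the beads and $\zeta_0$.

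A *bead of weight $n$* is a bead from which $n-1$ further beads hang vertically, in a chain of cables. These cables split off in the same way. The height of the supporting bead is then counted $n$ times in $H$.

*The cases.* If $m=1$ or $\ell=2$, take one bead of weight $m$ at $e$, with its strut. This equilibrium is nondegenerate. When $\ell=2$ the beads are $e,-e,-3e,\dots$, and the pair $\{0,2\}$, if present, is of type (T1).

Otherwise write $\ell=2\sin(\alpha/2)$ with $0<\alpha<\pi$. For $m=2$ we use the chain of §5.2. For $m\ge3$ we use the following shapes.

| range of $\alpha$ | shape |
|---|---|
| $\alpha<\pi/2$ | chain |
| $\alpha=\pi/2$ | chain for odd $m$, tripod for even $m$ |
| $\pi/2<\alpha<2\pi/3$ | chain for $m=3$, rhombus for $m\ge4$ |
| $2\pi/3\le\alpha<\pi$ | triangle |

### 5.2. The chain draped over the sphere

The edges are all struts $\{0,j\}$ and all cables $\{j,j+1\}$. Write $\zeta_j=(x_j,y_j,h_j)$ and $(x_j,h_j)=\rho_j(\sin\theta_j,\cos\theta_j)$. The chart consists of the shapes with

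$$y_1=y_m,\qquad\rho_j>0,\qquad-\pi<\theta_1<0<\theta_m<\pi,\qquad0<\theta_{j+1}-\theta_j<\pi,$$

and $\xi=(y,\sum_j\theta_j)$. Given $y$, the edge lengths determine the $\rho_j$ and the increments of $\theta$ smoothly. Rotation is transverse to $\{y_1=y_m\}$ because $x_1<x_m$.

Let $N_j$ be the force in the $j$-th strut. Let $\mathbf T_j$ be the force in the cable $\{j,j+1\}$ times the unit vector from $\zeta_j$ to $\zeta_{j+1}$, and put $\mathbf T_0=\mathbf T_m=0$. With $\zeta\wedge\zeta'=xh'-hx'$, equation (11) and its moment read

$$\mathbf T_j-\mathbf T_{j-1}=e-N_j\zeta_j,\qquad\zeta_j\wedge\mathbf T_j=x_1+\dots+x_j. \tag{17}$$

Define a curve in the plane $y=0$ by $\mathbf p(\theta)=(\sin\theta,0,\cos\theta)$ for $|\theta|\le\frac{\pi+\alpha}2$, and

$$\mathbf p(\pm(\theta+\alpha))=\mathbf p(\pm\theta)-\ell e\qquad\text{for }\theta\ge\tfrac{\pi-\alpha}2.$$

Let $\zeta^\tau$ be the shape with $\zeta^\tau_j=\mathbf p\big(\tau+(j-\frac{m+1}2)\alpha\big)$, and put $\Sigma(\tau)=\sum_jx_j(\zeta^\tau)$.

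*Step 1: every equilibrium in the chart is some $\zeta^\tau$ with $\Sigma(\tau)=0$.* By (17), $\sum_jx_j=0$. The $x_j$ have the signs of the increasing $\theta_j$, so all proper partial sums are negative. Thus every cable has positive force and length $\ell$.

By induction, (17) puts all beads in the span of $e$ and $\zeta_1$. Since $y_1=y_m$ and $x_1\ne x_m$, this is the plane $y=0$.

The horizontal component of $\mathbf T_j$ is $-\sum_{i\le j}N_ix_i$. It is first nondecreasing and then nonincreasing, and it vanishes at both ends. It has the sign of $x_{j+1}-x_j$, so it is not identically zero. Hence it is positive exactly on a range $p\le j<p'$, where $\zeta_p,\zeta_{p'}$ lie on the sphere and $x_p<0<x_{p'}$. Outside $[p,p']$ we have $N_j=0$, and those beads hang vertically from $\zeta_p$ and $\zeta_{p'}$.

We claim that all beads between $p$ and $p'$ lie on the sphere. Along a maximal run of beads off the sphere, $\mathbf T_j=\mathbf T_{j-1}+e$. The run is therefore a convex graph over $x$, and lies below the chord joining its two neighbours on the sphere. A bead $\zeta_j$ of the run lies outside the unit ball, so $|\theta_j|>\pi/2$. By symmetry suppose $\theta_j>\pi/2$. The right neighbour $\zeta_{j'}$ of the run then has $x_{j'}=\sin\theta_{j'}<\sin\theta_j<x_j$. This is impossible, since $x$ increases along the run.

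So $\theta_p,\dots,\theta_{p'}$ have spacing $\alpha$. The inequality $x_{p'}>x_{p'-1}$ gives $\theta_{p'}<\frac{\pi+\alpha}2$. If $p'<m$, then $|\zeta_{p'}-\ell e|\ge1$ gives $\theta_{p'}\ge\frac{\pi-\alpha}2$. The symmetric statements hold at $p$. Hence the shape is some $\zeta^\tau$.

*Step 2: the set $\mathcal Z$.* The function $\Sigma$ is odd, continuous, piecewise trigonometric, and positive for large $\tau$. Its zero set is thus a finite union of points and compact intervals. Let $J$ be the component containing $0$. The shapes $\zeta^\tau$, $\tau\in J$, lie in the chart.

Let $\mathcal Z$ be the set of zeros of $X$ with these shapes. It is compact, and it is isolated by Step 1. The height of $\mathbf p(\theta)$ has derivative equal to minus its first coordinate. So $\frac d{d\tau}H(\zeta^\tau)=-\Sigma(\tau)$, and $H$ is constant on $\mathcal Z$.

*Step 3: the degree is odd.* First we check that $\zeta^0$ is an equilibrium. Define the cable forces by the second identity in (17). They are positive, because $\zeta_j\wedge\zeta_{j+1}<0$. The first identity then holds for some real numbers $N_j$, and $N_j=0$ for the beads off the sphere.

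At least two beads lie on the sphere. For such a bead with $h_j\ge0$,

$$N_j=h_j-\zeta_j\cdot\mathbf T_j+\zeta_j\cdot\mathbf T_{j-1}>0,$$

because each of its cables is a chord or points straight down, and at least one is a chord. A bead on the sphere with $h_j<0$ is an end of the arc. There the horizontal part of (17) gives $N_j\ge0$, with equality only if $|\theta_j|=\frac{\pi+\alpha}2$.

The field $X$ commutes with two commuting linear involutions. One is $y\mapsto-y$. The other is the reflection $x\mapsto-x$ combined with $j\mapsto m+1-j$. Both preserve $\mathcal Z$. By parity we may restrict to their common fixed subspace, where Step 1 leaves only the zero $\zeta^0$.

A small change of $\alpha$ does not change the degree. So we may assume that no parameter $(j-\frac{m+1}2)\alpha$ equals $\pm\frac{\pi+\alpha}2$. Then every $t_a$ is nonzero, and $t_a>0$ exactly for the struts of the hanging beads.

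Varying the lengths of these struts symmetrically keeps the arc fixed and swings the hanging cables in the plane. In the angles of these cables $H$ has a nondegenerate minimum. The restricted Jacobian is therefore block triangular and invertible, and the degree is odd.

*Step 4: non-edges.* There are none for $m=2$.

Let $\alpha<\pi/2$, and consider beads $\mathbf p(\theta)$ and $\mathbf p(\theta')$ with $\theta'-\theta\ge2\alpha$. If $\theta\le-\frac{\pi-\alpha}2$ and $\theta'\ge\frac{\pi-\alpha}2$, their horizontal distance is at least $2\cos\frac\alpha2>\ell$.

Otherwise the directions of the cables between them turn monotonically, by steps of at most $\alpha$, through a total angle of at most $\pi-\alpha$. One of these directions is then within $\pi/2$ of all the others. Projecting onto it shows that the distance is at least $\ell(1+\cos\alpha)>\ell$.

In the remaining cases, either $m$ is odd and $\alpha=\pi/2$, or $m=3$ and $\pi/2<\alpha<2\pi/3$. Near $\tau=0$ we have $\Sigma(\tau)=(1+(m-1)\cos\alpha)\sin\tau$, so $J=\{0\}$. The shape $\zeta^0$ consists of a bead at $e$ and two vertical strands at distance $2\sin\alpha>\ell$. So condition 3 holds.

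### 5.3. The tripod

Here $\ell=\sqrt2$ and $m=2n+2$ with $n\ge1$. Put one bead at $e$. Join it by cables to three beads $\omega_1,\omega_2,\omega_3$ on the equator, with weights $(n_1,n_2,n_3)=(1,n,n)$ and $\sum n_i\omega_i=0$. These four beads have struts.

The three cables have forces $\sqrt2\,n_i$, the equatorial struts have forces $n_i$, and the top strut has force $m$. The scalar products of distinct $\omega_i$ are $-\frac1{2n}$ and $-1+\frac1{2n^2}$. Both are negative, so the strands are more than $\sqrt2$ apart, and condition 3 holds.

A nearby shape with the same edge lengths is obtained in two steps. First move the $\omega_i$ along the equator. Then apply the shortest rotation taking $e$ to $(v,\sqrt{1-|v|^2})$, where $v\in\mathbb R^2$. This gives

$$H=\sqrt{1-|v|^2}-v\cdot S,\qquad S=\sum n_i\omega_i .$$

The $\omega_i$ are not collinear, so $(v,S)$ are local coordinates modulo rotation about $e$. The Hessian in these coordinates is invertible. Hence the equilibrium is nondegenerate.

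### 5.4. The rhombus

In this subsection and the next, put

$$\nu=(\cos\iota,0,\sin\iota),\qquad v_\varphi=\cos\varphi\,(-\sin\iota,0,\cos\iota)+\sin\varphi\,(0,1,0).$$

Let $a=-\cos\alpha\in(0,\frac12)$ and $n=m-3$. Take beads $\zeta_{\rm top},\zeta_+,\zeta_-$ with struts, and a bead $\zeta_*$ of weight $n$. Join both $\zeta_{\rm top}$ and $\zeta_*$ to both $\zeta_\pm$ by cables. Modulo rotation, the shapes with natural edge lengths are locally

$$\begin{aligned}\zeta_{\rm top}&=v_\varphi,\\ \zeta_\pm&=-av_\varphi+yv_{\varphi-\pi/2}\pm\sqrt{1-a^2-y^2}\,\nu,\\ \zeta_*&=\tfrac12(\zeta_++\zeta_-)-\sqrt{(1+a)^2+y^2}\;v_{\varphi'}.\end{aligned}$$

The shape with $\iota=\varphi=\varphi'=y=0$ is an equilibrium. Per unit length, the lower cables have force $c'=\frac n{2(1+a)}$ and the upper cables have force $c=1+(1+2a)c'$. The side struts have force $c+c'$, and the top strut has force $1+2(1+a)c$. Moreover

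$$H=\cos\iota\,\Big[(1-(m-1)a)\cos\varphi+(m-1)y\sin\varphi-n\sqrt{(1+a)^2+y^2}\,\cos\varphi'\Big].$$

At the origin the Hessian splits into blocks for $\iota$, $\varphi'$ and $(\varphi,y)$. The first two blocks are positive, the first because the bracket is negative. The last has determinant

$$\frac{n(1-(m-1)a)}{1+a}-(m-1)^2<0.$$

So the equilibrium is nondegenerate. Condition 3 follows from $|\zeta_+-\zeta_-|=2\sin\alpha>\ell$ and $\zeta_*=-(1+2a)e$.

### 5.5. The triangle

Take beads $\zeta_\pm$ with struts and a bead $\zeta_*$ of weight $n=m-2$. Join the three by cables. Modulo rotation, the shapes with natural edge lengths are

$$\zeta_\pm=\cos\tfrac\alpha2\,v_\varphi\pm\tfrac\ell2\nu,\qquad\zeta_*=\cos\tfrac\alpha2\,v_\varphi-\tfrac{\sqrt3}2\ell\,v_{\varphi'}.$$

On them

$$H=\cos\iota\,(A\cos\varphi-A'\cos\varphi'),\qquad A=m\cos\tfrac\alpha2,\quad A'=\sqrt3\,n\sin\tfrac\alpha2.$$

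The shape with $\iota=\varphi=\varphi'=0$ is an equilibrium. The lower cables, the struts and the top cable have the positive forces

$$\frac n{\sqrt3},\qquad\frac m{2\cos(\alpha/2)},\qquad\frac m2\tan\frac\alpha2-\frac n{2\sqrt3}.$$

We have $|\zeta_*|=\sqrt3\sin\frac\alpha2-\cos\frac\alpha2\ge1$. Equality holds only for $\alpha=2\pi/3$, and then the pair $\{0,*\}$ is of type (T2). The other non-edges among these points have $r_{ij}>\ell_{ij}$. Unless $m=3$ and $\alpha=2\pi/3$, we have $A'>A$, and the equilibrium is nondegenerate.

It remains to treat $m=3$, $\alpha=2\pi/3$, where $A=A'$. Use the chart $\xi=(\iota,\varphi,\varphi')$. For general edge lengths, $\nu$ is the direction of $\zeta_+-\zeta_-$, and $v_\varphi,v_{\varphi'}$ are the directions of the perpendiculars from $0$ and from $\zeta_*$ to the line $\zeta_-\zeta_+$.

For natural lengths and $\varphi=\varphi'=0$ we have $\zeta_++\zeta_-+\zeta_*=0$. Write

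$$e=c_+(\zeta_+-\zeta_*)+c_-(\zeta_--\zeta_*).$$

The balance equations hold with the following forces per unit length: $c_\pm$ in the lower cables, $2(c_++c_-)$ in the top cable, and $6c_\pm+3c_\mp$ in the struts. All are nonnegative exactly when $|\iota|\le\pi/6$. Let $\mathcal Z$ be this arc of equilibria. On it $H$ is constant and (T2) holds.

The arc is isolated. A nearby equilibrium with natural edge lengths has $\varphi=\varphi'=0$, so it lies in $\mathcal Z$. Any other nearby equilibrium is close to an endpoint, say the one with $c_-=0$, and exactly the cable from $\zeta_-$ to $\zeta_*$ is longer than $\ell$. Then $\zeta_*=\zeta_+-\ell e$, and the balance of moments makes $2\zeta_++\zeta_-$ vertical. These conditions determine the shape locally in the chart, and the endpoint satisfies them. So the equilibrium is the endpoint, a contradiction.

Finally, $X$ commutes with the involution that sends $\iota$ to $-\iota$ and exchanges $+$ and $-$. In its fixed subspace $\mathcal Z$ has one point. There all forces are positive and $A\cos\varphi-A'\cos\varphi'$ is nondegenerate. By parity the degree is odd.

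This completes the proof of Proposition 7 and of Theorem 1. ∎

## 6. Proof of Theorem 2

Suppose that a $(1,1)$-cluster exists at some point $Q_0$. We are in Case A with $\kappa=1$. Rescale and translate so that the second spike is centred at $0$ and the first at $-d\omega$, where $d\to\infty$. Along a subsequence, $\omega\to\omega_0$.

By the equations, the convergence in the definition of a cluster holds in $H^2$, and hence uniformly. Since $b>0$, the comparison principle gives

$$u_1\le Ce^{-3|x+d\omega|/4},\qquad u_2\le Ce^{-3|x|/2}.$$

Let $G(x)=e^{-|x|}/(4\pi|x|)$ and $h=G*(\mu_1u_1^3)$, with $\mu_1$ expressed in the new variables. The source is at most $Ce^{-9|x+d\omega|/4}$. Therefore

$$h+|\nabla h|\le CG(d)(1+|x|)e^{|x|},\qquad \frac h{G(d)}\to aE_{\omega_0}\ \text{ in }C^1_{\rm loc},$$

where $a=\mu_1(Q_0)\int W_{1,Q_0}^3e^{x_1}>0$.

The function $\phi=(u_1-h)/G(d)$ solves

$$(-\Delta+1+bu_2^2)\phi=-bu_2^2\,h/G(d).$$

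The right side converges to $-aqE_{\omega_0}$ in $L^2$, and $bu_2^2\to q$ uniformly. Hence $\phi\to a\phi_{\omega_0}$ in $H^1$. By dominated convergence and (3),

$$G(d)^{-2}\int bu_2^2\,u_1\nabla u_1\to a^2\int q\psi_{\omega_0}\nabla\psi_{\omega_0}=-a^2\gamma_0\,\omega_0\ne0.$$

On the other hand, the second equation has constant coefficients. Testing it with $\nabla u_2$ gives $\int u_1^2u_2\nabla u_2=0$. Integrating by parts, $\int u_2^2u_1\nabla u_1=0$. This is a contradiction. ∎

## References

[A] H. Amann, A note on degree theory for gradient mappings, *Proc. Amer. Math. Soc.* 85 (1982).

[AM] A. Ambrosetti, A. Malchiodi, *Perturbation Methods and Semilinear Elliptic Problems on $\mathbb R^n$*, Birkhäuser, 2006.

[AMPW] W. Ao, M. Musso, F. Pacard, J. Wei, Solutions without any symmetry for semilinear elliptic problems, *J. Funct. Anal.* 270 (2016).

[C] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, Amer. Math. Soc., 1978.

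[EFPV] P. Esposito, P. Figueroa, A. Pistoia, G. Vaira, Entire solutions to a strongly competitive nonlinear Schrödinger system, arXiv:2602.13753.

[GLS] Q. Guo, W. Li, S. Song, Segregated normalized solutions for a nonlinear Schrödinger system with two mass constraints, arXiv:2611.21061.

[HLLW] W. Hu, B. Li, W. Long, C. Wang, Existence and uniqueness of normalized multi-peak solutions for coupled nonlinear Schrödinger systems, arXiv:2604.27455.

[HW] Q. He, C. Wang, Nodal vector solutions with clustered peaks for a nonlinear elliptic equations in $\mathbb R^3$, arXiv:1403.2581.

[IT] N. Ikoma, K. Tanaka, A local mountain pass type result for a system of nonlinear Schrödinger equations, *Calc. Var.* 40 (2011).

[K] M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, *Arch. Rational Mech. Anal.* 105 (1989).

[KW] X. Kang, J. Wei, On interacting bumps of semi-classical states of nonlinear Schrödinger equations, *Adv. Differential Equations* 5 (2000).

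[LW] T.-C. Lin, J. Wei, Spikes in two-component systems of nonlinear Schrödinger equations with trapping potentials, *J. Differential Equations* 229 (2006).

[Mc] C. McCord, On the Hopf index and the Conley index, *Trans. Amer. Math. Soc.* 313 (1989).

[MN] Y. Martel, T. V. Nguyen, Construction of 2-solitons with logarithmic distance for the one-dimensional cubic Schrödinger system, *Discrete Contin. Dyn. Syst.* 40 (2020).

[MPS] E. Montefusco, B. Pellacci, M. Squassina, Semiclassical states for weakly coupled nonlinear Schrödinger systems, *J. Eur. Math. Soc.* 10 (2008).

[P] A. Pomponio, Coupled nonlinear Schrödinger systems with potentials, *J. Differential Equations* 227 (2006); arXiv:math/0506010. Statement numbers refer to the arXiv version.

[PP] S. Peng, H. Pi, Spike vector solutions for some coupled nonlinear Schrödinger equations, *Discrete Contin. Dyn. Syst.* 36 (2016).

[PW] S. Peng, Z.-Q. Wang, Segregated and synchronized vector solutions for nonlinear Schrödinger systems, *Arch. Rational Mech. Anal.* 208 (2013).

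[W] X. Wang, On concentration of positive bound states of nonlinear Schrödinger equations, *Comm. Math. Phys.* 153 (1993).
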